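\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Popular sums of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\theta$-convolution $K+_\theta L$ of two convex bodies in $\R^n$ is the part
of $K+L$ on which $1_K*1_L$ is at least $\theta$ times its maximum.
Alonso-Guti\'errez, Jim\'enez and Villa asked for the best function $\varphi_n$ in
the inequality
$|K+_\theta L|^{1/n}\ge\varphi_n(\theta)^{1/n}(|K|^{1/n}+|L|^{1/n})$.
We determine $\varphi_n(\theta)$ within a factor $e^{42/n}$ for all $n$ and
$\theta$: up to this factor, it is the smaller of the values given by two equal
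balls and by a simplex and its reflection. These values cross at a level
$\theta_n$ of order $n^{-7/30}(3/5)^n$. For large $n$ and
$e^{48/n}\theta_n\le\theta<1$, we obtain the exact constant and all equality
cases. Finally, we show that in the plane some error factor is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A point of a sumset may have very few representations as a sum, and it is often
important to know how much of the sumset remains when such points are discarded.
In additive combinatorics the remaining points are called \emph{popular sums}.
The model result about them is Pollard's refinement \cite{Pol74} of the
Cauchy--Davenport inequality.

For convex bodies $K,L\subset\R^n$, the representations of $x$ are measured by
\[
g_{K,L}(x)=1_K*1_L(x)=|K\cap(x-L)|,
\]
where $|\cdot|$ denotes volume. The popular sums at level $\theta\in[0,1]$ form
the \emph{$\theta$-convolution body}
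\[
K+_\theta L=\{x\in K+L:\ g_{K,L}(x)\ge\theta\max g_{K,L}\}.
\]
Sets of this kind were studied by Kiener \cite{Kie86}, Schmuckenschl\"ager
\cite{Sch92} and Tsolomitis \cite{Tso97}. At $\theta=0$ one has the Minkowski
sum, while for $L=-K$ and $\theta\to1$ a rescaling converges to the polar
projection body of $K$.

Alonso-Guti\'errez, Jim\'enez and Villa \cite{AJV13} raised the problem of
finding the Brunn--Minkowski inequality for this operation, that is, the largest
number $\varphi_n(\theta)$ such that
\begin{equation}\label{eq:problem}
|K+_\theta L|^{1/n}\ge\varphi_n(\theta)^{1/n}\left(|K|^{1/n}+|L|^{1/n}\right)
\end{equation}
for all convex bodies $K,L\subset\R^n$. It is convenient to write $\theta=s^n$.
They proved that $\varphi_n(s^n)\ge(1-s)^n$. Recently Mart\'in Go\~ni \cite{MG26}
improved this bound by combining the concavity of
$s\mapsto|K+_{s^n}L|^{1/n}$ with the value of $\int g_{K,L}$. This method shows
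that simplices are extremal when $s$ is close to $1$; we recall it in
Section~\ref{ss:existing}. However, the constraints on which it rests cannot give
more than $(1-s/2)^n$. We shall see that this is exponentially smaller than
$\varphi_n(s^n)$ for every fixed $s\in(0,2/3)$.

Our purpose is to determine $\varphi_n$ on the whole of $[0,1]$, with a relative
error that tends to $0$ as the dimension grows. There are two natural competitors
in \eqref{eq:problem}. A simplex and its reflection give the value
\begin{equation}\label{eq:sigma}
\sigma_n(\theta)=\frac1{2^n}\binom{2n}{n}\left(1-\theta^{1/n}\right)^n.
\end{equation}
Two unit balls give $\beta_n(\theta)=d^n$, where $2d$ is the distance between
their centers when they share a proportion $\theta$ of their volume:
\begin{equation}\label{eq:beta}
\theta=\frac{2|B_2^{n-1}|}{|B_2^n|}\int_d^1(1-x^2)^{\frac{n-1}2}\,dx .
\end{equation}
In Section~\ref{ss:main} we prove that, for all $n\ge2$ and $\theta\in[0,1]$,
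\begin{equation}\label{eq:intro}
\min\left\{e^{-42/n}\beta_n(\theta),\,\sigma_n(\theta)\right\}
\le\varphi_n(\theta)\le
\min\left\{\beta_n(\theta),\,\sigma_n(\theta)\right\}.
\end{equation}
Thus the constant $\varphi_n(\theta)^{1/n}$ in \eqref{eq:problem} is determined
within a factor $e^{42/n^2}$, uniformly in $\theta$. In
Section~\ref{ss:transition} we deduce that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\varphi_n(s^n)^{1/n}=
\begin{cases}
\sqrt{1-s^2}, & 0\le s\le 3/5,\\
2(1-s), & 3/5\le s\le1 .
\end{cases}
\end{equation}
We also show that $\beta_n$ and $\sigma_n$ cross at a single level $\theta_n$, of
order $n^{-7/30}(3/5)^n$. Below this level, a simplex and its reflection are not
extremal. For large $n$, they are the only extremal pairs when
$e^{48/n}\theta_n\le\theta<1$.

The additional ingredient is a comparison with balls, developed in
Section~\ref{sec:balls}. It starts from the Riesz rearrangement inequality, which
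is the Euclidean counterpart of Pollard's theorem. Rearrangement was used in a
similar way by Szarek and Voiculescu \cite{SV96} for restricted Minkowski sums.
It controls only averages of $|K+_\theta L|$ over $\theta$. We pass to a single
level by averaging over an interval that is chosen according to the slope of
$\theta\mapsto|K+_\theta L|$ at that level.

We do not obtain the exact value of $\varphi_n$ below $\theta_n$. In
Section~\ref{sec:plane} we show that the factor $e^{-42/n}$ cannot simply be
deleted from \eqref{eq:intro}: in the plane, two equal disks are not extremal for
any $\theta\in(0,1)$.

\section{Preliminaries}

\subsection{Convolution bodies}

Throughout, $n\ge2$, convex bodies are compact and have interior points, and
$B_2^n$ is the Euclidean unit ball. Background material can be found in
\cite{Sch14}. We use the Brunn--Minkowski inequality
$|A+B|^{1/n}\ge|A|^{1/n}+|B|^{1/n}$ for nonempty compact sets $A,B\subset\R^n$.

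The \emph{profile} of a pair of convex bodies $K,L$ is the function
\[
F_{K,L}(\theta)=\frac{|K+_\theta L|}{\left(|K|^{1/n}+|L|^{1/n}\right)^n},
\qquad 0\le\theta\le1 .
\]
With this notation, $\varphi_n=\inf_{K,L}F_{K,L}$ and $\beta_n=F_{B_2^n,B_2^n}$.
The following properties are known (see \cite{AJV13,MG26}); we include the short
proof.

\begin{lem}\label{lem:profile}
Let $F=F_{K,L}$ and $r(t)=F(t^n)^{1/n}$. The function $r$ is concave and
non-increasing on $[0,1]$, and $r(0)\ge1$. Moreover,
\begin{equation}\label{eq:mass}
\int_0^1F(\eta)\,d\eta=\int_0^1r(t)^n\,nt^{n-1}\,dt\ge2^{-n},
\end{equation}
with equality if and only if $L$ is a translate of $-K$.
\end{lem}

\begin{proof}
Let $g=g_{K,L}$ and $M=\max g$. For $x,y\in K+L$ and $\lambda\in[0,1]$,
\[
K\cap\big((1-\lambda)x+\lambda y-L\big)\supset
(1-\lambda)\big(K\cap(x-L)\big)+\lambda\big(K\cap(y-L)\big).
\]
By the Brunn--Minkowski inequality, $g^{1/n}$ is concave on $K+L$. Hence the
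nonempty compact sets $C_t=K+_{t^n}L$ satisfy
$(1-\lambda)C_t+\lambda C_{t'}\subset C_{(1-\lambda)t+\lambda t'}$. A second
application of the Brunn--Minkowski inequality shows that $r$ is concave. The
sets $C_t$ decrease with $t$ and $C_0=K+L$, so $r$ is non-increasing and
$r(0)\ge1$.

Put $a=|K|^{1/n}$ and $b=|L|^{1/n}$, and assume by symmetry that $a\ge b$. Since
$\int g=a^nb^n$ and $M\le b^n$,
\[
\int_0^1F(\eta)\,d\eta=\frac{a^nb^n}{M(a+b)^n}\ge\frac{a^n}{(a+b)^n}\ge2^{-n}.
\]
Equality means that $M=|K|=|L|$, that is, $K=x-L$ for some $x$.
\end{proof}

\subsection{The Rogers--Shephard inequality}

Rogers and Shephard \cite{RS57} proved that every convex body $K\subset\R^n$
satisfies
\begin{equation}\label{eq:RS}
|K-K|\le\binom{2n}{n}|K|,
\end{equation}
with equality if and only if $K$ is a simplex. For a simplex $\Delta$ and
$x\in\Delta-\Delta$, the set $\Delta\cap(x+\Delta)$ is a translate of
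$(1-\|x\|_{\Delta-\Delta})\Delta$, where $\|\cdot\|_{\Delta-\Delta}$ is the norm
with unit ball $\Delta-\Delta$. Therefore
$\Delta+_\theta(-\Delta)=(1-\theta^{1/n})(\Delta-\Delta)$, and
$F_{\Delta,-\Delta}$ is the function $\sigma_n$ of \eqref{eq:sigma}.

\subsection{The Riesz rearrangement inequality}

For a set $A\subset\R^n$ of finite measure, let $A^*$ be the ball centered at the
origin with $|A^*|=|A|$. The Riesz rearrangement inequality
\cite[Theorem 3.7]{LL01} gives, for any three sets $A,K,L$ of finite measure,
\[
\int_A1_K*1_L\le\int_{A^*}1_{K^*}*1_{L^*}.
\]
Write $g=1_K*1_L$ and $\tilde g=1_{K^*}*1_{L^*}$, and take $A=\{g>\tau\}$ with
$\tau>0$. Then
\[
\int(g-\tau)_+=\int_A(g-\tau)\le\int_{A^*}(\tilde g-\tau)\le\int(\tilde g-\tau)_+ .
\]
As $g$ and $\tilde g$ have the same integral, we arrive at the standard
consequence
\begin{equation}\label{eq:riesz}
\int_{\R^n}\min(g,\tau)\ge\int_{\R^n}\min(\tilde g,\tau).
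\end{equation}

\section{Comparison with Euclidean balls}\label{sec:balls}

\subsection{An integrated inequality}

We first show that two equal balls minimize the integral of the profile over
every initial interval.

\begin{prop}\label{prop:major}
For all convex bodies $K,L\subset\R^n$ and every $\zeta\in(0,1]$,
\[
\int_0^\zeta F_{K,L}(\eta)\,d\eta\ge\int_0^\zeta\beta_n(\eta)\,d\eta .
\]
\end{prop}

\begin{proof}
We may assume that $a=|K|^{1/n}\ge b=|L|^{1/n}$. Let $g,\tilde g$ be as above and
$M=\max g$. Using $M\le b^n$ and then \eqref{eq:riesz}, we get
\begin{equation}\label{eq:layer}
\begin{split}
\int_0^\zeta|K+_\eta L|\,d\eta
&=\int\min\Big(\frac gM,\zeta\Big)\ge\int\min\Big(\frac g{b^n},\zeta\Big)\\
&\ge\int\min\Big(\frac{\tilde g}{b^n},\zeta\Big)
=\int_0^\zeta|\{\tilde g\ge\eta b^n\}|\,d\eta .
\end{split}
\end{equation}
Let $D$ be the centered ball of volume $1$, so that $K^*=aD$ and $L^*=bD$. Fix
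$\eta\in(0,1)$ and put $d=\beta_n(\eta)^{1/n}\le1$; then $D+_\eta D=2dD$. If
$x=(a-b)y+bz$ with $y\in D$ and $z\in2dD$, we have
\[
aD\cap(x-bD)\supset(a-b)y+b\big(D\cap(z-D)\big),
\]
and so $\tilde g(x)\ge\eta b^n$. It follows that
\[
\{\tilde g\ge\eta b^n\}\supset(a-b+2bd)D\supset(a+b)dD .
\]
The last ball has volume $(a+b)^n\beta_n(\eta)$. Substituting in
\eqref{eq:layer} and dividing by $(a+b)^n$ completes the proof.
\end{proof}

\subsection{The profile of the ball}

The next lemma says that, in high dimension, $\beta_n$ is locally close to a
power function. Its local exponent is
\[
P(\eta)=-\frac{\eta\,\beta_n'(\eta)}{\beta_n(\eta)},\qquad0<\eta<1 .
\]

\begin{lem}\label{lem:exponent}
The function $P$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$, and
\begin{equation}\label{eq:Pprime}
\eta P'(\eta)\le\frac2n\,P(\eta)\big(1+P(\eta)\big).
\end{equation}
\end{lem}

\begin{proof}
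Put $d=\beta_n(\eta)^{1/n}$ and $y=(1-d^2)/d^2$. As $\eta$ runs over $(0,1)$, the
variable $y$ increases from $0$ to $\infty$. Differentiating \eqref{eq:beta} and
substituting $1-x^2=(1-d^2)v$, we find
\begin{equation}\label{eq:P}
P=\frac{n}{d(1-d^2)^{\frac{n-1}2}}\int_d^1(1-x^2)^{\frac{n-1}2}dx
=\frac{ny}2\int_0^1\frac{v^{\frac{n-1}2}}{\sqrt{1+y(1-v)}}\,dv .
\end{equation}
The last expression shows that $P$ is strictly increasing in $y$, that $P/y$ is
decreasing in $y$, and that
\begin{equation}\label{eq:Pbounds}
\frac{y}{2\sqrt{1+y}}\le P\le y .
\end{equation}
This proves the first assertion, and also gives $dP/dy\le P/y$. From
$\beta_n=(1+y)^{-n/2}$ we get $\eta\,dy/d\eta=2P(1+y)/n$. Hence, using $P\le y$,
\[
\eta P'(\eta)\le\frac Py\cdot\frac{2P(1+y)}n
=\frac2nP\Big(\frac Py+P\Big)\le\frac2nP(1+P). \qedhere
\]
\end{proof}

We shall also need the size of $\beta_n$.

\begin{lem}\label{lem:size}
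For $s\in[0,1]$ we have $\beta_n(s^n)\le(1-s^2)^{n/2}$. Moreover, as
$n\to\infty$, uniformly for $s$ in compact subsets of $(0,1)$,
\begin{equation}\label{eq:betaasym}
\log\beta_n(s^n)=\frac n2\log(1-s^2)-\frac{s^2}{2(1-s^2)}\log n+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $d=\beta_n(s^n)^{1/n}$. The intersection of two unit balls whose centers are
at distance $2d$ lies in a ball of radius $\sqrt{1-d^2}$. Thus
$s\le\sqrt{1-d^2}$, which is the first claim.

By Lemma~\ref{lem:profile} we also have $d\ge1-s$. So if $s$ stays in a compact
subset of $(0,1)$, then so does $d$, and $\log P=O(1)$ by \eqref{eq:Pbounds}.
Since $|B_2^{n-1}|/|B_2^n|$ is of order $\sqrt n$, formulas \eqref{eq:beta} and
\eqref{eq:P} give
\[
n\log s=\frac n2\log(1-d^2)-\frac12\log n+O(1).
\]
Therefore $d^2=1-s^2-s^2(\log n+O(1))/n$, and \eqref{eq:betaasym} follows.
\end{proof}

\section{Brunn--Minkowski inequalities for convolution bodies}

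\subsection{Bounds from concavity and total mass}\label{ss:existing}

In this subsection and the next, we fix convex bodies $K,L$ and a level
$\theta=s^n\in(0,1)$, and keep the notation $F,r$ of Lemma~\ref{lem:profile}.
Concavity, together with $r(0)\ge1$ and $r(1)\ge0$, gives $r(s)\ge1-s>0$. This is
the bound of \cite{AJV13}.

Define the \emph{slope} of the pair at the level $\theta$ by
\[
p=-\frac{s\,r_+'(s)}{r(s)}\ge0,
\]
where $r'_+$ is the right derivative. By concavity,
\begin{equation}\label{eq:tangent}
r(t)\le r(s)\Big(1+p-\frac{pt}s\Big),\qquad0\le t\le1 .
\end{equation}
Evaluating at $t=1$, we see that
\begin{equation}\label{eq:prange}
0\le p\le\frac s{1-s}.
\end{equation}

One can now insert \eqref{eq:tangent} in \eqref{eq:mass} and reduce to the
extreme slopes, in the manner of \cite{MG26}. The integral
$\int_0^1(1+p-pt/s)^nnt^{n-1}dt$ is a convex function of $p$ on the interval
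\eqref{eq:prange}, and its values at the endpoints are $1$ and
$2^{-n}/\sigma_n(\theta)$. Hence $F(\theta)\ge\min\{2^{-n},\sigma_n(\theta)\}$,
which is sharp for $s\ge3/4$.

\begin{rem}
The function $t\mapsto1-t/2$ is concave and non-increasing, equals $1$ at $0$, and
satisfies \eqref{eq:mass}. These properties of $r$ therefore cannot give a lower
bound better than $(1-s/2)^n$. For $0<s<2/3$, the number $1-s/2$ is strictly
smaller than the limit in \eqref{eq:limit}.
\end{rem}

We need a version of this argument that keeps track of the slope. It relies on
the beta integral used in \cite{RS57}.

\begin{lem}\label{lem:large}
Assume that $p>0$ and put $q=p/(1+p)$. Then $q\le s$ and
\[
F(\theta)\ge\frac1{2^n}\binom{2n}n\left(\frac{q(1-q)}s\right)^n .
\]
If equality holds, then $K$ is a simplex and $L$ is a translate of $-K$.
\end{lem}

\begin{proof}
The inequality $q\le s$ restates \eqref{eq:prange}. We have
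$1+p-pt/s=(1-qt/s)/(1-q)$, and this is positive on $[0,s/q)$. By \eqref{eq:mass}
and \eqref{eq:tangent},
\[
\frac1{2^n}\le\int_0^1r(t)^nnt^{n-1}dt
\le\frac{F(\theta)}{(1-q)^n}\int_0^{s/q}\Big(1-\frac{qt}s\Big)^nnt^{n-1}dt
=\frac{F(\theta)\,s^n}{q^n(1-q)^n}\binom{2n}n^{-1}.
\]
Suppose that equality holds throughout. By Lemma~\ref{lem:profile}, $L$ is a
translate of $-K$. Moreover $q=s$, and \eqref{eq:tangent} is an equality for
almost every $t$. Letting $t\to0$ and using monotonicity of $r$, we get
\[
\frac{|K-K|}{2^n|K|}=r(0)^n\ge\frac{F(\theta)}{(1-s)^n}=\frac1{2^n}\binom{2n}n .
\]
By the equality case of \eqref{eq:RS}, $K$ is a simplex.
\end{proof}

\subsection{Improved lower bounds in general dimension}\label{ss:main}

We now come to our main result.

\begin{thm}\label{thm:main}
For every $n\ge2$ and every $\theta\in[0,1]$,
\[
\min\left\{e^{-42/n}\beta_n(\theta),\,\sigma_n(\theta)\right\}
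\le\varphi_n(\theta)\le
\min\left\{\beta_n(\theta),\,\sigma_n(\theta)\right\}.
\]
If $\sigma_n(\theta)<e^{-42/n}\beta_n(\theta)$, then
$\varphi_n(\theta)=\sigma_n(\theta)$, and equality holds in \eqref{eq:problem} if
and only if $K$ is a simplex and $L$ is a translate of $-K$.
\end{thm}

Lemma~\ref{lem:large} will take care of large slopes. For small slopes, we apply
Proposition~\ref{prop:major} up to the level at which the local exponent of the
ball equals $p$. That level need not be close to $\theta$.

\begin{lem}\label{lem:small}
Assume that $p<1$. Then, for every $\eta\in(0,1]$,
\[
\theta^pF(\theta)\ge\exp\left(-\frac{2p(1+p)}{n(1-p)^2}\right)\eta^p\beta_n(\eta).
\]
\end{lem}

\begin{proof}
If $p=0$, then \eqref{eq:tangent} gives $F(\theta)\ge F(0)\ge1\ge\beta_n(\eta)$.
Let $0<p<1$. By Lemma~\ref{lem:exponent}, there is a unique $\zeta\in(0,1)$ with
$P(\zeta)=p$. For $u>\log\zeta$, set
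\[
H(u)=\log\big(\xi^p\beta_n(\xi)\big),\qquad\text{where }\xi=\zeta e^{-u}.
\]
Then $H'(u)=P(\xi)-p$. Since $P$ is increasing, $H$ attains its maximum at $u=0$.
In other words,
\begin{equation}\label{eq:max}
e^{H(0)}\ge\eta^p\beta_n(\eta)\qquad\text{for all }\eta\in(0,1].
\end{equation}
For $u\ge0$ we have $P(\xi)\le p$, so \eqref{eq:Pprime} gives
$H''(u)=-\xi P'(\xi)\ge-2p(1+p)/n$. Consequently
\[
H(u)\ge H(0)-\frac{p(1+p)}n\,u^2,\qquad u\ge0 .
\]
The probability density $(1-p)e^{-(1-p)u}$ on $[0,\infty)$ has second moment
$2/(1-p)^2$. By Jensen's inequality,
\begin{equation}\label{eq:lower}
\int_0^\zeta\beta_n(\xi)\,d\xi
=\zeta^{1-p}\int_0^\infty e^{H(u)}e^{-(1-p)u}\,du
\ge\frac{\zeta^{1-p}}{1-p}\exp\left(H(0)-\frac{2p(1+p)}{n(1-p)^2}\right).
\end{equation}

On the other hand, $1+p-pw\le w^{-p}$ for all $w>0$, by convexity of $w^{-p}$.
Thus \eqref{eq:tangent} implies that $F(\xi)\le F(\theta)(\theta/\xi)^p$ for all
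$\xi\in(0,1]$, and
\begin{equation}\label{eq:upper}
\int_0^\zeta F(\xi)\,d\xi\le\frac{\zeta^{1-p}}{1-p}\,\theta^pF(\theta).
\end{equation}
By Proposition~\ref{prop:major}, the right hand side of \eqref{eq:upper} is at
least that of \eqref{eq:lower}. We conclude using \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound holds because $\beta_n$ and $\sigma_n$ are profiles. The lower
bound follows from the Brunn--Minkowski inequality when $\theta=0$, and it is
trivial when $\theta=1$. Let $0<\theta<1$. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $p\le3/4$.}
The function $2p(1+p)/(1-p)^2$ is increasing on $[0,1)$ and equals $42$ at $3/4$.
Lemma~\ref{lem:small} with $\eta=\theta$ gives
$F(\theta)\ge e^{-42/n}\beta_n(\theta)$.

\smallskip\noindent\emph{Case 2: $p>3/4$ and $s\ge4/7$.}
Here $1-s\le3/7<q\le s$, so $q(1-q)\ge s(1-s)$. Lemma~\ref{lem:large} gives
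$F(\theta)\ge\sigma_n(\theta)$.

\smallskip\noindent\emph{Case 3: $p>3/4$ and $s<4/7$.}
Here $3/7<q<4/7$, so $q(1-q)\ge12/49$. As $4/7<1/\sqrt2$, we also have
$s\sqrt{1-s^2}\le4\sqrt{33}/49$. Using Lemma~\ref{lem:large},
Lemma~\ref{lem:size} and $\binom{2n}n\ge4^n/(2\sqrt n)$, we obtain
\[
\frac{F(\theta)}{\beta_n(\theta)}
\ge\frac1{2\sqrt n}\left(\frac{24}{49\,s\sqrt{1-s^2}}\right)^n
\ge\frac1{2\sqrt n}\left(\frac{12}{11}\right)^{n/2}
\ge\frac{e^{n/24}}{2\sqrt n}.
\]
Concavity of the logarithm gives
$\log(2\sqrt n)\le\log(2\sqrt{48})+\frac{n-48}{96}<2.2+\frac n{96}$. Hence
\[
\frac n{24}-\log(2\sqrt n)+\frac{42}n
>\frac n{32}+\frac{42}n-2.2\ge\frac{\sqrt{21}}2-2.2>0,
\]
and again $F(\theta)\ge e^{-42/n}\beta_n(\theta)$.

\smallskip
This proves the lower bound. Now assume that
$\sigma_n(\theta)<e^{-42/n}\beta_n(\theta)$, which forces $0<\theta<1$. The two
bounds then coincide. If $F(\theta)=\sigma_n(\theta)$, Cases 1 and 3 are
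excluded, and equality must hold in Lemma~\ref{lem:large}. Thus $K$ is a simplex
and $L$ is a translate of $-K$. Conversely, every such pair has profile
$\sigma_n$.
\end{proof}

At very low levels, it is better to place the error in the argument of $\beta_n$.
The resulting estimate reduces to the classical Brunn--Minkowski inequality as
$\theta\to0$. We set $\beta_n=0$ on $(1,\infty)$.

\begin{prop}\label{prop:low}
If $\theta=s^n$ with $0<s<1/2$, then
\[
\beta_n\big(e^{\lambda}\theta\big)\le\varphi_n(\theta)\le\beta_n(\theta),
\qquad\text{where }\lambda=\frac{2(1-s)}{n(1-2s)^2}.
\]
\end{prop}

\begin{proof}
We may assume that $e^\lambda\theta\le1$. By \eqref{eq:prange}, every pair has
$p<1$ and $\frac{2(1+p)}{n(1-p)^2}\le\lambda$. Apply Lemma~\ref{lem:small} with
$\eta=e^\lambda\theta$.
\end{proof}

\subsection{The transition from balls to simplices}\label{ss:transition}

It remains to decide which of the two terms in Theorem~\ref{thm:main} is the
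smaller one.

\begin{thm}\label{thm:transition}
For every $n\ge2$ there is a unique $\theta_n\in(0,1)$ with
$\beta_n(\theta_n)=\sigma_n(\theta_n)$, and the following statements hold.
\begin{enumerate}
\item For $0\le\theta<\theta_n$,
\[
e^{-42/n}\beta_n(\theta)\le\varphi_n(\theta)\le\beta_n(\theta)<\sigma_n(\theta).
\]
\item There are absolute constants $c,C>0$ such that
\[
c\,n^{-7/30}(3/5)^n\le\theta_n\le C\,n^{-7/30}(3/5)^n .
\]
\item If $n$ is large enough and $e^{48/n}\theta_n\le\theta<1$, then all convex
bodies $K,L\subset\R^n$ satisfy
\[
|K+_\theta L|^{1/n}\ge\frac12\binom{2n}n^{1/n}\left(1-\theta^{1/n}\right)
\left(|K|^{1/n}+|L|^{1/n}\right),
\]
with equality if and only if $K$ is a simplex and $L$ is a translate of $-K$.
For large $n$, this range contains $[(3/5)^n,1)$.
\item The limit \eqref{eq:limit} holds.
\end{enumerate}
\end{thm}

\begin{proof}
The function $s\mapsto\beta_n(s^n)^{1/n}$ is concave and vanishes at $1$, so its
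quotient by $1-s$ is non-decreasing. Hence $\beta_n/\sigma_n$ is non-decreasing
on $[0,1)$. Its value at $0$ is $2^n/\binom{2n}n<1$. By Lemma~\ref{lem:profile},
$\beta_n$ and $\sigma_n$ both have integral $2^{-n}$, so the ratio also takes
values larger than $1$. Being real analytic on $(0,1)$, it is strictly
increasing. This gives the existence and uniqueness of $\theta_n$, and
statement 1 follows from Theorem~\ref{thm:main}.

By Stirling's formula,
\begin{equation}\label{eq:sigmaasym}
\log\sigma_n(s^n)=n\log\big(2(1-s)\big)-\tfrac12\log n+O(1).
\end{equation}
Since $\sqrt{1-s^2}\le2(1-s)$ on $[0,1)$ exactly when $s\le3/5$, statement 4
follows for $0<s<1$ from \eqref{eq:betaasym}, \eqref{eq:sigmaasym} and
Theorem~\ref{thm:main}. At the endpoints, $\varphi_n(0)=1$ and $\varphi_n(1)=0$.

Subtracting \eqref{eq:sigmaasym} from \eqref{eq:betaasym}, we get, locally
uniformly in $s\in(0,1)$,
\[
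\log\frac{\beta_n(s^n)}{\sigma_n(s^n)}
=n\,h(s)+\frac{1-2s^2}{2(1-s^2)}\log n+O(1),
\qquad h(s)=\frac12\log\frac{1+s}{4(1-s)} .
\]
The function $h$ is increasing. At $s=3/5$ we have $h(s)=0$ and $sh'(s)=15/16$,
while the coefficient of $\log n$ equals $7/32$. It follows first that
$s_n=\theta_n^{1/n}$ tends to $3/5$, then that $s_n-3/5=O(\log n/n)$, and finally
that
\[
\frac{15}{16}\,n\log\frac{5s_n}3+\frac7{32}\log n=O(1).
\]
This is statement 2.

For $\theta=s^n\in[\theta_n,2\theta_n]$, we have $s\to3/5$ and
$d=\beta_n(\theta)^{1/n}\to4/5$, uniformly. By \eqref{eq:Pbounds},
\[
\theta\left(\log\frac{\beta_n}{\sigma_n}\right)'(\theta)
=\frac s{1-s}-P(\theta)\ge\frac s{1-s}-\frac{1-d^2}{d^2}=\frac{15}{16}+o(1).
\]
For large $n$ this exceeds $7/8$, so $\beta_n/\sigma_n>e^{42/n}$ at the point
$e^{48/n}\theta_n$. By monotonicity the same is true at all higher levels below
$1$. Statement 3 now follows from Theorem~\ref{thm:main} and statement 2.
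\end{proof}

\section{On the planar case}\label{sec:plane}

Theorem~\ref{thm:main} suggests the identity $\varphi_n=\min\{\beta_n,\sigma_n\}$.
We close by showing that it fails for $n=2$. Haddad \cite{Had24} proved that
ellipses never \emph{maximize} the area of $K+_\theta(-K)$ among planar bodies of
given area. The following is the counterpart for the minimum.

\begin{thm}\label{thm:plane}
For every $\theta\in(0,1)$ we have $\varphi_2(\theta)<\beta_2(\theta)$. In
particular, $\varphi_2<\min\{\beta_2,\sigma_2\}$ on $(0,\theta_2]$.
\end{thm}

\begin{proof}
Let $k$ be a positive even integer and $f(\psi)=\cos k\psi$. Let $K_\varepsilon$
be the body with radial function $\rho=\sqrt{1+2\varepsilon f}$. For small
$\varepsilon$ it is convex and origin-symmetric, and has area $\pi$. So
$G_\varepsilon=g_{K_\varepsilon,K_\varepsilon}$ has maximum $\pi$, and
\[
F_{K_\varepsilon,K_\varepsilon}(\theta)
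=\frac1{4\pi}\,|\{G_\varepsilon\ge\theta\pi\}| .
\]

Write $u(\psi)=(\cos\psi,\sin\psi)$ and $x=2\cos\gamma\;u(\omega)$, with $\gamma$
in a compact subset of $(0,\pi/2)$. For small $\varepsilon$, the boundaries of
$K_\varepsilon$ and $x-K_\varepsilon$ meet transversally at two points
$z_\pm=\rho(\psi_\pm)u(\psi_\pm)$, which depend smoothly on $(\varepsilon,x)$.
By symmetry $z_++z_-=x$, and $\psi_\pm=\omega\pm\gamma$ when $\varepsilon=0$. The
intersection is bounded by two congruent arcs, and
$\rho\,\partial_\varepsilon\rho=f$. Therefore
\[
\partial_\varepsilon G_\varepsilon(x)=2\int_{\psi_-}^{\psi_+}f(\psi)\,d\psi .
\]
Put $f_\pm=f(\omega\pm\gamma)$. Differentiating $z_++z_-=x$ at $\varepsilon=0$
and taking inner products with $u(\omega\mp\gamma)$, we find
\[
\partial_\varepsilon\psi_\pm\big|_{\varepsilon=0}
=\pm\frac{f_\mp+f_\pm\cos2\gamma}{\sin2\gamma}.
\]
Hence $G_\varepsilon=t+\varepsilon g_1+\varepsilon^2g_2+O(\varepsilon^3)$, where
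\[
t=2\gamma-\sin2\gamma,\qquad
g_1=\frac4k\sin k\gamma\,\cos k\omega,\qquad
g_2=\frac{2f_+f_-+(f_+^2+f_-^2)\cos2\gamma}{\sin2\gamma}.
\]

We use $t$ as the radial coordinate and denote derivatives in $t$ by primes. Note
that $dt/d\gamma=4\sin^2\gamma$. By the implicit function theorem, the curve
$G_\varepsilon=\theta\pi$ is given by
\[
t=\theta\pi-\varepsilon g_1+\varepsilon^2(g_1g_1'-g_2)+O(\varepsilon^3),
\]
with all coefficients evaluated at $t=\theta\pi$. The area that it encloses is
the integral over $\omega\in[0,2\pi]$ of $A=2\cos^2\gamma$ along the curve, and
$A'=-\cot\gamma$. From now on, $\gamma$ is fixed by $2\gamma-\sin2\gamma=\theta\pi$.
Writing a bar for the mean over $\omega$, we have
\[
\overline{g_1}=0,\qquad
\overline{g_1^2}=\frac8{k^2}\sin^2k\gamma,\qquad
\overline{g_2}=\frac{\cos2k\gamma+\cos2\gamma}{\sin2\gamma}.
\]
So the area has no term of order $\varepsilon$, and its coefficient of
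$\varepsilon^2$ is
$2\pi\big[\frac12(A'\,\overline{g_1^2})'-A'\,\overline{g_2}\big]$. Evaluating
this expression gives
\[
F_{K_\varepsilon,K_\varepsilon}(\theta)
=\beta_2(\theta)+\frac{Q_k}{2\sin^2\gamma}\,\varepsilon^2+O(\varepsilon^3),
\]
where
\[
Q_k=\cos^2k\gamma-\sin^2\gamma-\frac{\cot\gamma\,\sin2k\gamma}k
+\frac{\sin^2k\gamma}{k^2\sin^2\gamma}.
\]
(As a check, $Q_2=0$, in agreement with affine invariance.)

It suffices to find an even $k$ with $Q_k<0$. If $\gamma/\pi$ is irrational, there
is a sequence of even $k\to\infty$ with $\cos k\gamma\to0$, and along it
$Q_k\to-\sin^2\gamma$.

Suppose that $\gamma/\pi$ is rational. The interval
$[\frac\pi2-\gamma,\frac\pi2+\gamma)$ has length $2\gamma$, so it contains
$k_0\gamma$ for some positive even $k_0$. Infinitely many even $k$ satisfy
$k\gamma\equiv k_0\gamma$ modulo $\pi$. If $k_0\gamma$ is an interior point of the
interval, then along these $k$ we have $Q_k\to\cos^2k_0\gamma-\sin^2\gamma<0$. If
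$k_0\gamma=\frac\pi2-\gamma$, then $Q_k=-\frac2k\cos^2\gamma+O(k^{-2})$, which is
negative for large $k$.
\end{proof}

We do not know whether this phenomenon is confined to the plane.

\begin{ques}
Is it true that $\varphi_n=\min\{\beta_n,\sigma_n\}$ for all $n\ge3$, or at least
for all sufficiently large $n$?
\end{ques}

\end{document}
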